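# Heat transport in rotating convection with Ekman pumping grows at most linearly with the Rayleigh number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the asymptotically reduced equations for rapidly rotating Rayleigh–Bénard convection with Ekman pumping at infinite Prandtl number. Pachev, Whitehead, Fantuzzi and Grooms proved for this model that $Nu\le 0.3704\,Ra^2Ek^2$ to leading order. We lower this to $Nu\le 0.3\,Ra\,Ek\,(9+\ln Ek^{-1})$, and to $Nu\le 0.13\,Ra^3Ek^4$ when $Ra\le Ek^{-7/5}$. For $Ra\gtrsim Ek^{-2}$ we construct exact steady solutions with $Nu\gtrsim Ra\,Ek$. The exponent of $Ra$ in the first bound is therefore optimal, and its dependence on $Ek$ is optimal up to the logarithm. We also show that the logarithm cannot be removed using only the flux balance, the dissipation balance and the maximum principle.

## I. Introduction

Convection in planetary and stellar interiors is strongly constrained by rotation. Its standard idealization is a fluid layer of depth $d$, heated from below and rotating at rate $\Omega$ about the vertical. One would like to know how the Nusselt number $Nu$, the ratio of total to conductive heat flux, depends on the Rayleigh and Ekman numbers

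$$Ra=\frac{g\alpha\,\Delta T\,d^3}{\nu\kappa},\qquad Ek=\frac{\nu}{2\Omega d^2}.\tag{1}$$

Here $g$ is gravity, $\alpha$ the expansion coefficient, $\Delta T$ the imposed temperature drop, and $\nu$ and $\kappa$ the momentum and heat diffusivities. We take the Prandtl number $\nu/\kappa$ to be infinite.

The Coriolis force does no work, so energy estimates for the Boussinesq equations do not detect it. One remedy is to work with equations reduced in the limit of rapid rotation. For the stress-free reduced model [2], Grooms and Whitehead [3] proved $Nu\le 20.56\,Ra^3Ek^4$. No-slip plates add Ekman pumping [4], and for the resulting model Pachev *et al.* [1] proved $Nu\le\frac{10}{27}Ra^2Ek^2+O(Ra\,Ek)$. To our knowledge this is still the best bound for that model; see the recent account in [5].

This article proves three results for the model of [1], with $0<Ek\le1$. Throughout, $c$ and $C$ denote positive absolute constants.

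**Upper bounds.** For any horizontal periods, every smooth solution has $Nu=1$ if $Ra\,Ek<1$, and otherwise

$$Nu\le 0.3\,Ra\,Ek\,\bigl(9+\ln Ek^{-1}\bigr).\tag{2}$$

Moreover,

$$Nu\le 0.13\,Ra^3Ek^4\qquad\text{if } 4Ek^{-4/3}\le Ra\le Ek^{-7/5}.\tag{3}$$

**Sharpness.** If $Ra\ge C\,Ek^{-2}$ and the horizontal period satisfies $L_x\ge Ek^{1/6}$, there is a smooth steady solution with

$$Nu\ge c\,Ra\,Ek.\tag{4}$$

**The logarithm.** If $Ek\le c$, $Ra\ge C\,Ek^{-3/2}$ and $L_x\in2\pi\mathbb N$, there are fields that obey every constraint used to prove (2) and carry a heat flux

$$N\ge c\,Ra\,Ek\,\ln Ek^{-1}.\tag{5}$$

These fields are not claimed to solve the equations.

Section II states the model, and Section III derives the constraints we use. Section IV estimates the velocity near the plates, and Section V proves (2) and (3). Sections VI and VII prove (4) and (5). Section VIII compares the results with earlier work and says what remains open.

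## II. The model

Set

$$R=Ra\,Ek^{4/3},\qquad \epsilon=Ek^{1/3},\qquad \sigma=\sqrt{\epsilon/2},\qquad A=R/\epsilon=Ra\,Ek .$$

The reduced equations [1, 4] are

$$\partial_z\psi=R\theta+\nabla_h^2w,\qquad -\partial_zw=\nabla_h^4\psi,\qquad \nabla_h\cdot\mathbf u_1+\partial_zw=0,\tag{6a}$$

$$\partial_t\theta+J[\psi,\theta]+w\,\partial_z\overline T+\epsilon\bigl[\nabla_h\cdot(\mathbf u_1\theta)+\partial_z(w\theta-\overline{w\theta})\bigr]=\nabla_h^2\theta+\epsilon^2\partial_z^2\theta,\tag{6b}$$

$$\epsilon^{-2}\partial_t\overline T+\partial_z\overline{w\theta}=\partial_z^2\overline T.\tag{6c}$$

All fields have periods $L_x$ and $L_y$, and $0\le z\le1$. An overbar is a horizontal average, $J$ is the horizontal Jacobian, and $\theta$, $w$, $\psi$, $\mathbf u_1$ have zero horizontal mean. At the plates $\theta=0$, $\overline T(0)=1$ and $\overline T(1)=0$.

As in the analysis of [1], no-slip enters only through the pumping conditions $\nabla_h^2w=-\sigma\partial_zw$ at $z=0$ and $\nabla_h^2w=\sigma\partial_zw$ at $z=1$. A horizontal Fourier mode of wavenumber $k>0$ therefore satisfies

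$$k^6w_k-w_k''=k^4R\,\theta_k,\qquad k^2w_k(0)=\sigma w_k'(0),\qquad k^2w_k(1)=-\sigma w_k'(1).\tag{7}$$

The Nusselt number is

$$Nu=\limsup_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}\!\!\int_0^1\Bigl(\overline T_z^{\,2}+\overline{|\nabla_h\theta|^2}+\epsilon^2\overline{\theta_z^2}\Bigr)dz\,dt .$$

We will use the fact that (6b) and (6c) are the fluctuating and mean parts of a single advection–diffusion equation for the total temperature $T=\overline T+\epsilon\theta$:

$$\partial_tT+J[\psi,T]+\epsilon\,(\mathbf u_1\cdot\nabla_hT+w\,\partial_zT)=\nabla_h^2T+\epsilon^2\partial_z^2T.\tag{8}$$

The advecting field is divergence-free, and $T$ equals $1$ and $0$ on the plates. Hence $T$ obeys the maximum principle, and in particular stays bounded.

## III. Bounding the Nusselt number

Let $\langle f\rangle(z)$ be the average of $\overline f$ over $0<t<t_0$, and put $\|f(z)\|=\langle f^2\rangle^{1/2}$. We write $|\cdot|_2$ for the norm of $L^2(0,1)$. Sums over Fourier modes include the time average. Define

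$$\tau=\langle T\rangle,\qquad F=\langle w\theta\rangle,\qquad N=-\tau'(0),\qquad D=\int_0^1\bigl\langle|\nabla_h\theta|^2+\epsilon^2\theta_z^2\bigr\rangle dz .$$

Up to errors that vanish uniformly in $z$ as $t_0\to\infty$,

$$F-\tau'=N,\tag{9}$$

$$|\tau'|_2^2+D=N,\tag{10}$$

$$0\le\tau\le1,\qquad \|\theta(z)\|\le\frac1{2\epsilon}.\tag{11}$$

Equation (9) is (6c) integrated in $z$ and $t$. Equation (10) follows on multiplying (8) by $T$; the advective boundary term vanishes because $\overline w=0$. It shows that $Nu=\limsup N$.

If $0\le T\le1$, then (11) holds because the variance of $T$ is at most $1/4$. For general initial data let $T_e=T-\min(\max(T,0),1)$. Testing (8) with $T_e$ gives $\int_0^\infty\!\int_0^1\overline{(\partial_zT_e)^2}\,dz\,dt<\infty$. Thus $\|T_e(z)\|^2=O(1/t_0)$, and (11) again follows.

These errors perturb the constants below by amounts that tend to zero, so we omit them. We will only need "$\le$" in (10).

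Write $\tilde f(z)=\frac12[f(z)+f(1-z)]$. By (9) and (11),

$$Ns-1\le\int_0^s\tilde F\,dz\le Ns\qquad(0\le s\le1).$$

A nonnegative nonincreasing weight is a superposition of indicators of intervals $(0,s)$. Hence, for $0<\delta\le1$,

$$N\le\frac1\delta+\frac1\delta\int_0^\delta\tilde F\,dz,\tag{12}$$

$$\int_0^1\frac{\tilde F}{\max(z,\delta)}\,dz\le\Bigl(1+\ln\frac1\delta\Bigr)N.\tag{13}$$

Localizing the flux as in (12) follows Otto and Seis [7, 8], and the use of the maximum principle goes back to Constantin and Doering [9]. We will use (12) to bound $N$ by the pumping velocity, and (13) to bound the pumping velocity by $N$.

## IV. The velocity field near the plates

Following [1], split $w=h+p$. Here $h_k$ solves the differential equation in (7) with $h_k(0)=h_k(1)=0$, and

$$p_k(z)=w_k(0)\frac{\sinh k^3(1-z)}{\sinh k^3}+w_k(1)\frac{\sinh k^3z}{\sinh k^3}.$$

Accordingly $F=F_h+F_p$, with $F_h=\langle h\theta\rangle$ and $F_p=\langle p\theta\rangle$. The strength of the pumping is measured by

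$$W^2=\tfrac12\bigl(\|w(0)\|^2+\|w(1)\|^2\bigr).$$

### A. The pumping part

Since $\sinh k^3z\le z\sinh k^3$, convexity gives

$$|p_k(z)|^2+|p_k(1-z)|^2\le|w_k(0)|^2+|w_k(1)|^2.\tag{14}$$

Together with (11), this implies

$$|\tilde F_p(z)|\le\frac W{2\epsilon}.\tag{15}$$

The boundary conditions in (7) and the equation $p_k''=k^6p_k$ yield

$$\operatorname{Re}\bigl[h_k'(0)w_k^*(0)-h_k'(1)w_k^*(1)\bigr]=\frac{k^2}\sigma\bigl(|w_k(0)|^2+|w_k(1)|^2\bigr)+|p_k'|_2^2+k^6|p_k|_2^2 .$$

By the Cauchy–Schwarz inequality,

$$|w_k(0)|^2+|w_k(1)|^2\le\sigma^2k^{-4}\bigl(|h_k'(0)|^2+|h_k'(1)|^2\bigr).\tag{16}$$

The wall slopes of $h_k$ are in turn controlled by a weighted flux. Writing $h_k=zV$ and integrating by parts, we find

$$k^4R\operatorname{Re}\int_0^1\frac{\theta_kh_k^*}z\,dz=\frac12|h_k'(0)|^2+\int_0^1z\bigl(|V'|^2+k^6|V|^2\bigr)dz .$$

This is a second-order analogue of the weighted inequality of Doering, Otto and Reznikoff [6]. Add its mirror image, divide by $k^4$, sum over modes and use (16). The result is

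$$\frac{W^2}{\epsilon R}\le\int_0^1\frac{\tilde F_h}z\,dz.\tag{17}$$

### B. The Dirichlet part

As in [3], we write $h_k(z)=Rk^4\int_0^1G_k(z,s)\theta_k(s)\,ds$. The Green's function is nonnegative and is dominated by that of the half-line:

$$G_k(z,s)\le\frac12\int_{|z-s|}^{z+s}e^{-k^3r}dr .$$

The square of the right side has integral $I(2k^3z)/(4k^9)$ over $s>0$, where $I(y)=\int_0^yte^{-t}dt$. We have $I(y)\le y/e$ and $I(y)\le\frac35(3e)^{-1/3}y^{5/3}\le0.3\,y^{5/3}$. Therefore

$$|h_k(z)|\le Rk\sqrt{\frac z{2e}}\,|\theta_k|_2,\qquad |h_k(z)|\le\frac12Rk^2z^{5/6}|\theta_k|_2.\tag{18}$$

Combine the first estimate with $|\theta_k(z)|\le\sqrt z\,|\theta_k'|_2$ and $2\epsilon\sum k|\theta_k|_2|\theta_k'|_2\le D\le N$. Since $2\sqrt{2e}>9/2$, and the same argument applies at the top plate,

$$|\tilde F_h(z)|\le\tfrac29ANz.\tag{19}$$

We also need an estimate that does not involve $N$. From $x^{4/3}e^{-x}\le2/5$ we obtain

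$$\sup_kk^4G_k(z,s)\le\tfrac35\bigl(|z-s|^{-1/3}-(z+s)^{-1/3}\bigr).$$

The right side has integral $\frac95z^{2/3}$ over $s>0$. Minkowski's inequality and (11) then give $\|h(z)\|\le\frac9{10}Az^{2/3}$, so

$$|\tilde F_h(z)|\le\frac9{20}\frac{A}{\epsilon}\,z^{2/3}.\tag{20}$$

## V. Proof of the upper bounds

### A. The linear bound

Assume $A\ge1$, and put $n=N/A$ and $\omega=W/(2R)$. Inserting (15) and (19) in (12) with $\delta=1/A$ gives $n\le1+\omega+n/9$, that is,

$$n\le\tfrac98(1+\omega).\tag{21}$$

Next take $\delta=\epsilon^{3/2}$ and $\Lambda=1+\ln(1/\delta)=1+\frac12\ln Ek^{-1}$. In (17) write

$$\frac1z=\frac1{\max(z,\delta)}+\Bigl(\frac1z-\frac1\delta\Bigr)_+ .$$

For the first term use $\tilde F_h=\tilde F-\tilde F_p$ with (13) and (15). For the second use (20) and $\int_0^\delta(z^{-1}-\delta^{-1})z^{2/3}dz=\frac9{10}\epsilon$. After division by $A$,

$$4\omega^2\le\Lambda(n+\omega)+0.405.\tag{22}$$

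Eliminating $n$ with (21) leaves

$$\omega^2\le\tfrac{17}{32}\Lambda\,\omega+\tfrac1{32}(9\Lambda+3.24).$$

An inequality $\omega^2\le a\omega+b$ with $a,b>0$ implies $\omega\le a+b/a$. Since $\Lambda\ge1$, we get $\omega\le\frac{17}{32}\Lambda+0.72$. Then (21) gives

$$n\le0.6\Lambda+1.94=0.3\ln Ek^{-1}+2.54,$$

which proves (2).

If $A<1$, then $R<1$. Testing (7) with $w_k$ gives

$$R\operatorname{Re}\int_0^1\theta_kw_k^*\,dz=k^2|w_k|_2^2+\frac{|w_k'|_2^2}{k^4}+\frac{|w_k(0)|^2+|w_k(1)|^2}{\sigma k^2}\ge\frac{|w_k|_2^2}{k^2}.$$

For $k\le1$ the last step uses $\sigma\le1$ and $|w_k|_2^2\le|w_k'|_2^2+|w_k(0)|^2+|w_k(1)|^2$. Thus $|w_k|_2\le Rk^2|\theta_k|_2$. As $|\tau'|_2\ge1$, we obtain $0\le N-1=\int_0^1F\,dz\le RD\le R(N-1)$, so $Nu=1$.

### B. Moderate Rayleigh numbers

The hypothesis of (3) reads $R\ge4$ and $\epsilon R^5\le1$. Let $\delta=27/R^3<1/2$ and $\mathcal B=(0,\delta)\cup(1-\delta,1)$.

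The kernel representing $h_k'(0)$ is $Rk^4\sinh k^3(1-s)/\sinh k^3\le Rk^4(1-s)$. Hence $|h_k'(0)|\le Rk^4|\theta_k|_2/\sqrt3$, and likewise at $z=1$. With (14), (16) and the second estimate in (18),

$$\|w_k\|_{L^2(\mathcal B)}\le\Bigl(\frac{\sqrt3}4\delta^{4/3}+\sqrt{\frac{\epsilon\delta}3}\Bigr)Rk^2|\theta_k|_2 .$$

Inequality (12) now gives

$$N\le\frac{R^3}{27}+\Bigl(\frac{3\sqrt3}8+\frac{\sqrt{\epsilon R^5}}{18}\Bigr)D\le\frac{R^3}{27}+0.706\,N,$$

and (3) follows.

## VI. Steady solutions that attain the linear bound

Pumping lets fluid cross the boundary of the model domain. We look for narrow columns in which hot fluid rises from the bottom plate and cold fluid sinks from the top one. The main task is to control the interface between them.

### A. Rescaling and a fixed point

Consider steady fields that are independent of $y$, even in $x$, and of period $2\pi/k_0$, where $k_0$ is a multiple of $2\pi/L_x$. Then $J[\psi,T]=0$. Put

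$$X=k_0x,\qquad Z=k_0^3z,\qquad H=k_0^3,\qquad w=\frac{R\,v}{\epsilon k_0^2},$$

$$\eta=\frac1{\sigma k_0},\qquad \Gamma=\frac2{\eta^2},\qquad \mu=\frac{k_0}R,\qquad \beta^2=\mu\Gamma^2H=\frac{16}{\eta^8Ra\,Ek^2}.$$

We assume $\eta,\beta\le1$, so that $H,\Gamma\ge1$. We work on $0<X<\pi$, write $f_n$ for the coefficient of $\cos nX$ in $f$, and set $\Psi=\int_0^Xv\,dX$. Equations (8) and (7) become

$$\Psi_XT_Z-\Psi_ZT_X=\mu\,(T_{XX}+\Gamma^2T_{ZZ}),\qquad T|_{Z=0}=1,\quad T|_{Z=H}=0,\tag{23}$$

$$n^6v_n-v_n''=n^4T_n,\qquad v_n'(0)=\eta n^2v_n(0),\qquad v_n'(H)=-\eta n^2v_n(H).\tag{24}$$

The flux $Q=\overline{vT}-\mu\Gamma^2\overline T_Z$ is independent of $Z$, and

$$Nu=\tfrac12\eta^2\,Q\,Ra\,Ek.\tag{25}$$

We will find an absolute constant $\eta_0\le1/5$ such that (23)–(24) has a smooth solution with $Q\ge1/5$ whenever $\eta,\beta\le\eta_0$. This proves (4). Indeed, if $L_x\ge\sqrt\epsilon$, some admissible $k_0$ has $\eta_0/2\le\eta\le\eta_0$, and then $\beta\le\eta_0$ for $Ra\,Ek^2\ge C$.

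Let $\xi=X-\pi/2$. The reference state is

$$T^*=\mathbf 1_{\xi<0},\qquad v^*=-\tfrac14\xi(\pi-|\xi|),\qquad Q^*=\overline{v^*T^*}=\frac{\pi^2}{48}>\frac15 .$$

It satisfies $v_n^*=T_n^*/n^2$, with $T_n^*=\frac2{\pi n}\sin\frac{n\pi}2$.

Denote the solution of (24) by $\mathcal VT$. For $0\le T\le1$, the maximum principle and an energy estimate give

$$|(\mathcal VT)_n|\le n^{-2},\qquad \|(\mathcal VT)_n'\|_{L^2}\le n\|T_n\|_{L^2}.\tag{26}$$

Fix a small absolute constant $\rho>0$, to be chosen in Section VI D. Given $T$ in the closed convex set $\{0\le T\le1\}\subset L^2$, define

$$v=v^*+\lambda(\mathcal VT-v^*),\qquad \lambda=\min\Bigl(1,\frac\rho{\|\mathcal VT-v^*\|_\infty}\Bigr),\tag{27}$$

and solve the linear problem (23) with this velocity.

The left side of (23) equals $\partial_X(\Psi T_Z)-\partial_Z(\Psi T_X)$, and $\Psi$ is bounded. So the linear problem is uniformly elliptic in divergence form. It has a unique solution, which takes values in $[0,1]$ and lies in a bounded subset of $H^1$. By (26), $\Psi$ depends continuously on $T$ in the uniform norm. Schauder's theorem therefore provides a fixed point $T\in H^1$.

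This fixed point is regular. Since $T_n$ vanishes on the plates, $q=(\mathcal VT)_n'$ solves $n^6q-q''=n^4T_n'$ with $q'(0)=n^4q(0)/\eta$ and $q'(H)=-n^4q(H)/\eta$. An energy estimate gives $\|q\|_\infty\le Cn^{-1/2}\|T_n'\|_{L^2}$, so $\nabla\Psi$ is bounded. Elliptic regularity then puts $T$ in $W^{2,s}$ for every $s<\infty$, and hence in $C^1$ up to the boundary.

If $\lambda=1$, the same argument applies to each $X$-derivative in turn. The equations then supply the $Z$-derivatives, and $T$ is smooth. It remains to show that $\lambda=1$ and that $Q$ is close to $Q^*$.

### B. Transport along streamlines

In what follows, $o(1)$ denotes a quantity that tends to zero as $\eta+\beta\to0$ at fixed $\rho$, uniformly in position and in all other parameters. Averaging the definition of $Q$, testing (23) with $T$, and using (26), we find

$$\mu\int_0^H\overline{T_X^2+\Gamma^2T_Z^2}\,dZ=Q\le C,\qquad \int_0^H\overline{|\nabla\Psi|^2}\,dZ\le CH.\tag{28}$$

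Let $\Psi_0=\min_Z\Psi(\pi/2,Z)=\pi\min_Z\overline{vT^*}$. Take a Lipschitz function $\Phi:\mathbb R\to[0,1]$ that vanishes on $[\Psi_0,\infty)$. Set $\chi=\Phi(\Psi)$ for $\xi<0$ and $\chi=0$ for $\xi\ge0$. Then $\chi$ is Lipschitz and constant along streamlines.

Multiply the equation for $1-T$ by $\chi$ and integrate from the bottom plate to height $Z$. The boundary term at the plate has a favourable sign, because $T_Z\le0$ there. The term containing $\nabla\chi\cdot\nabla T$ is bounded using (28). This gives

$$\overline{v\chi(1-T)}+\mu\Gamma^2\,\overline{\chi T_Z}\le C\beta\,\|\Phi'\|_\infty\qquad(0\le Z\le H).\tag{29}$$

We use (29) twice. First, let $\Phi$ fall linearly from $1$ to $0$ on $[\Psi_0-\sqrt\beta,\Psi_0]$, and take $Z=H$. There $T=0$, $T_Z\le0$ and $Q=-\mu\Gamma^2\overline T_Z$. Also $\overline{v\chi}=\pi^{-1}\int_0^{\Psi_0}\Phi$. Hence

$$Q\ge\min_Z\overline{vT^*}-o(1).\tag{30}$$

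Second, let $\Phi$ fall linearly from $1$ to $0$ on $[\pi Q^*-5\rho,\ \pi Q^*-4\rho]$. The stream function $\Psi^*$ of $v^*$ satisfies

$$|\Psi-\Psi^*|\le2\rho,\qquad \frac\pi{16}\xi^2\le\pi Q^*-\Psi^*\le\frac\pi8\xi^2 .$$

So this $\Phi$ is admissible, and $\chi=1$ for $\xi\le-r$, where $r=6\sqrt\rho$. On the support of $\chi$ we have $\xi\le-2\sqrt\rho$, and thus $v\ge\frac\pi4\sqrt\rho-\rho\ge\frac12\sqrt\rho$.

Extend $T$ and $v$ to all real $Z$ by even reflection in the plates, and let $U(X,Z)$ be the average of $T$ over $[Z,Z+\beta]$. By (28), the average of $\mu\Gamma^2\overline{|T_Z|}$ over such an interval is at most $C\sqrt\beta$. So (29) shows that $\int_{\xi<-r}(1-U)\,dX=o(1)$. The symmetry $(X,Z,T)\mapsto(\pi-X,H-Z,1-T)$ gives the corresponding statement for $\xi>r$. Therefore

$$\int_{|\xi|>r}|U-T^*|\,dX=o(1).\tag{31}$$

### C. The flux near the interface

Let $K_n(Z)=\frac12n^3e^{-n^3|Z|}$, and define $\mathcal G$ by $(\mathcal Gf)_n=n^{-2}K_n*f_n$ for $n\ge1$. Then $\mathcal GT^*=v^*$, and $\mathcal GT$ solves (24) with $\eta=0$.

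The difference $(\mathcal VT-\mathcal GT)_n$ solves the homogeneous equation, and by (26) its slopes at the plates are at most $\eta$ in modulus. It is therefore bounded by $\eta n^{-3}\coth\frac12$. In addition $|(\mathcal GT)_n|\le n^{-2}$ and $|(\mathcal GT)_n'|\le n$, so $\mathcal GT$ is uniformly Hölder continuous in $Z$.

Put $\vartheta=(U-T^*)\mathbf 1_{|\xi|\le r}$. These facts and (31) give

$$\mathcal VT=v^*+\mathcal G\vartheta+o(1),\qquad v=v^*+\lambda\,\mathcal G\vartheta+o(1).\tag{32}$$

Averaging the definition of $Q$ over $[Z,Z+\beta]$, we obtain for every $Z$

$$Q=\overline{(v^*+\lambda\mathcal G\vartheta)(T^*+\vartheta)}+o(1).\tag{33}$$

Introduce the continuous periodic functions

$$a(Z)=\int\vartheta\,d\xi,\qquad m(Z)=2\int\xi\vartheta\,d\xi,$$

and let $M=\max m$. Because $\xi\vartheta\ge0$ and $|\vartheta|\le1$, the mass of $|\vartheta|$ on each side of $\xi=0$ is at most the square root of that side's contribution to $m$. Hence

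$$a^2\le m,\qquad \int|\vartheta|\,d\xi\le\sqrt{2m}.\tag{34}$$

Expanding $\cos nX$ about $X=\pi/2$ gives

$$\vartheta_n=\frac2\pi\cos\frac{n\pi}2\;a+O\bigl(\min(1,nr)\sqrt M\bigr),$$

$$T_n^*\vartheta_n=-\frac2{\pi^2}m+O\bigl(\min(1,nr)M\bigr)\qquad(n\text{ odd}).$$

Let $c_n=8/(\pi n)^2$. These weights sum to $1$ over odd $n$ and to $1/3$ over even $n$. Define

$$S=\lambda\sum_{n\text{ odd}}c_nK_n*m,\qquad b=\lambda\sum_{n\text{ even}}c_nK_n*a .$$

Since $\sum n^{-2}\min(1,nr)\le C\sqrt r$, Parseval's identity yields, up to errors $O(\sqrt r\,M)$,

$$8\,\overline{v^*\vartheta}=-m,\qquad 8\lambda\,\overline{T^*\mathcal G\vartheta}=-S,\qquad 8\lambda\,\overline{\vartheta\,\mathcal G\vartheta}=2ab .$$

Thus, with a nonnegative constant $E=C\sqrt r\,M+o(1)$, relations (33) and (30) become

$$\bigl|8(Q^*-Q)-(m+S-2ab)\bigr|\le E,\qquad 8(Q^*-Q)\le\max S+E.\tag{35}$$

Consequently, for all $Z$,

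$$m+S-2ab\le\Sigma,\qquad\text{where }\Sigma=\max S+2E.\tag{36}$$

### D. Closing the estimate

We now show that (36) forces $M$ to be small. For even $n$ we have $c_nK_n\le2c_{n-1}K_{n-1}$ pointwise. So (34) and the Cauchy–Schwarz inequality give

$$|b|\le\tfrac13\sqrt M,\qquad b^2\le\tfrac23S .$$

At a maximum point of $m$, (36) then implies $\Sigma\ge M-2\sqrt M|b|+\frac32b^2$. The right side decreases in $|b|$ on $[0,\sqrt M/3]$, so

$$M\le2\Sigma.\tag{37}$$

At every point $2ab\le\frac12m+2b^2\le\frac12m+\frac29M$. Combining this with (36) and (37),

$$\tfrac12m+S\le\tfrac{13}9\Sigma.\tag{38}$$

Let $S_0=\sum c_nK_n*m$ be a sum over finitely many odd $n$. We claim that $m\ge S_0$ at any maximum point of $S_0$.

To see this, note that the Fourier multiplier taking $m$ to $S_0$ is $P(s)=\sum c_nn^6/(n^6+s)$, where $s$ is the squared frequency. Its zeros $-r_j^2$ interlace its poles, and $P'<0$ at each zero. Partial fractions therefore give

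$$\frac1{P(s)}=\frac1{P(0)}+d_0s+\sum_j\frac{d_j\,s}{s+r_j^2},\qquad d_0,d_j>0 .$$

Equivalently,

$$m=\frac{S_0}{P(0)}-d_0S_0''+\sum_jd_j\Bigl(S_0-\tfrac12r_je^{-r_j|\cdot|}*S_0\Bigr).$$

At a maximum of $S_0$ the last two terms are nonnegative. Since $P(0)\le1$ and $S_0\ge0$, the claim follows.

We have $\lambda S_0\le S$ and $\lambda\le1$, so evaluating (38) at that maximum gives $\frac32\lambda\max S_0\le\frac{13}9\Sigma$. Letting the finite sum exhaust the odd integers, we find

$$\max S\le\tfrac{26}{27}\Sigma .$$

By the definition of $\Sigma$, this means $\Sigma\le54E$. Then (37) gives $M\le108\,C\sqrt r\,M+o(1)$.

Fix $\rho$ so small that $108\,C\sqrt r\le1/2$. It follows that $M=o(1)$. By (32) and (34), $\|\mathcal VT-v^*\|_\infty=o(1)$, so $\lambda=1$ once $\eta$ and $\beta$ are small. By (35), $Q=Q^*+o(1)\ge1/5$. In view of (25), this proves (4).

## VII. The logarithm

We construct time-independent fields that satisfy (7), (9), the inequality $|\tau'|_2^2+D\le N$, and the pointwise bounds $0\le T\le1$. They are modelled on the single-mode solutions of [4, 14, 15], where logarithms arise in a similar way.

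Let $\ell=\ln(1/\sigma)\ge\frac16\ln Ek^{-1}$ and $N=c_0A\ell$, where $c_0$ is a small absolute constant. The hypotheses of (5) say that $\sigma$ is small and $R\sigma$ is large, so we may assume $1/N\le\sigma\le1/8$. Put $\phi=\min(1,Nz,N(1-z))$, and let $f>0$ solve

$$f-f''=\phi/f,\qquad f(0)=\sigma f'(0),\qquad f(1)=-\sigma f'(1).\tag{39}$$

The constant $1$ is a supersolution. The solution of $f_--f_-''=\phi$ with the same boundary conditions is a positive subsolution. Hence $f$ exists and $f\ge f_-\ge cz(1-z)$. The right side of (39) is nonincreasing in $f$, so $f$ is unique and is symmetric about $z=1/2$.

From $f''\le f$ we get $f\le2f'(0)(\sigma+z)$ and $f\ge f(0)/2$. Multiplying (39) by $\cosh(z-\frac12)$ and integrating over $(0,\frac12)$ gives

$$2f'(0)\ge\int_\sigma^{1/2}\frac{dz}{2f'(0)(\sigma+z)} .$$

So $f'(0)^2\ge c\ell$, and $f\ge c\,[\sigma\sqrt\ell+z(1-z)]$. This bound, and (39) tested with $f^{-3}$, yield

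$$\int_0^1\frac{dz}{f^2}\le\frac C\sigma,\qquad \int_0^1\frac{f'^2}{f^4}\,dz\le\frac13\int_0^1\frac{dz}{f^2}+\frac2{3\sigma f(0)^2}\le\frac C{\sigma^3}.$$

Now define

$$w=\sqrt{2RN}\,f\cos x,\qquad \theta=\sqrt{\frac{2N}R}\,\frac\phi f\cos x,\qquad \tau=1-N\int_0^z(1-\phi)\,dz .$$

These fields satisfy (7), (9) and the thermal boundary conditions. Moreover,

$$\min(\tau,1-\tau)\ge\frac\phi2,\qquad \epsilon|\theta|\le C\sqrt{c_0}\,\phi,\qquad |\tau'|_2^2=\frac23N,\qquad D\le CN\Bigl(\frac1{R\sigma}+c_0\Bigr).$$

Choose $c_0$ small and then $R\sigma$ large. We obtain $0\le\tau+\epsilon\theta\le1$ and $D\le N/3$, which proves (5).

## VIII. Discussion and conclusions

The bound (2) replaces the square of $Ra\,Ek$ in [1] by its first power, at the cost of a logarithm of $Ek$. At $Ek=10^{-7}$ it is about ninety times smaller near onset ($R\approx8.7$), and the gain grows in proportion to $Ra$. The bound (3) shows that the stress-free scaling of [3] remains an upper bound in the presence of pumping up to $Ra=Ek^{-7/5}$.

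For the unreduced Boussinesq equations with no-slip plates at infinite Prandtl number, known bounds include $Nu\le1+9.5\,Ra^2Ek$ [10], $Nu\lesssim Ra^{2/5}$ [11] and $Nu\lesssim(Ra/Ek)^{4/11}$ [12]. With stress-free plates, Tilgner [13] obtained $Nu\lesssim Ra\,Ek^{2/3}$. These results concern different equations, so the comparison is only indicative. The quantity $Ra^2Ek^2$ falls below the rotation-independent $Ra^{2/5}$ only for $Ra\lesssim Ek^{-5/4}$, which is below onset for small $Ek$. By contrast, $Ra\,Ek$ does so throughout the range $Ra\ll Ek^{-5/3}$ for which the reduced model was derived [4].

Together, (2) and (4) show that for $Ra\ge C\,Ek^{-2}$ and $L_x\ge Ek^{1/6}$,

$$c\,Ra\,Ek\le\sup Nu\le0.3\,Ra\,Ek\,(9+\ln Ek^{-1}),$$

where the supremum is over all smooth solutions. At fixed $Ek$, the maximal heat transport of the model is thus exactly of order $Ra$. A linear bound is also saturated, by asymptotic solutions, in convection driven by internal sources and sinks [17].

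Two questions remain open. First, we do not know whether true solutions realize the factor $\ln Ek^{-1}$. Section VII, in the spirit of Nobili and Otto [16], shows only that removing it would require information beyond (7), (9), the dissipation inequality and the maximum principle. Second, the solutions of Section VI lie beyond the range in which the reduced model approximates the Boussinesq equations. They limit what can be proved for the model at all parameter values, but they do not show that (2) or (3) is attained when $Ra\ll Ek^{-5/3}$.

## References

1. B. Pachev, J. P. Whitehead, G. Fantuzzi and I. Grooms, J. Math. Phys. **61**, 023101 (2020); arXiv:1910.13588.
2. K. Julien, E. Knobloch and J. Werne, Theor. Comput. Fluid Dyn. **11**, 251 (1998).
3. I. Grooms and J. P. Whitehead, Nonlinearity **28**, 29 (2015).
4. K. Julien, J. M. Aurnou, M. A. Calkins, E. Knobloch, P. Marti, S. Stellmach and G. M. Vasil, J. Fluid Mech. **798**, 50 (2016).
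5. Y. Zhang, A. Arslan, S. Maffei and A. Jackson, arXiv:2604.01380 (2026).
6. C. R. Doering, F. Otto and M. G. Reznikoff, J. Fluid Mech. **560**, 229 (2006).
7. F. Otto and C. Seis, J. Math. Phys. **52**, 083702 (2011).
8. C. Seis, J. Fluid Mech. **777**, 591 (2015).
9. P. Constantin and C. R. Doering, J. Stat. Phys. **94**, 159 (1999).
10. P. Constantin, C. Hallstrom and V. Putkaradze, Physica D **125**, 275 (1999).
11. C. R. Doering and P. Constantin, J. Math. Phys. **42**, 784 (2001).
12. X. Yan, J. Math. Phys. **45**, 2718 (2004).
13. A. Tilgner, J. Fluid Mech. **930**, A33 (2022).
14. I. Grooms, Geophys. Astrophys. Fluid Dyn. **109**, 145 (2015).
15. G. Hadjerci, S. Motoki and G. Kawahara, arXiv:2605.05574 (2026).
16. C. Nobili and F. Otto, J. Math. Phys. **58**, 093102 (2017).
17. B. Miquel, S. Lepot, V. Bouillaut and B. Gallet, Phys. Rev. Fluids **4**, 121501 (2019).
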